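\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\supp}{\operatorname{supp}}

\title[Prescribed dispersive blow-up]{Dispersive blow-up with prescribed singularities for the Schr\"odinger--Korteweg--de Vries system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which singularities can arise from smooth data in the Schr\"odinger--Korteweg--de Vries system. Given any countable set of nonzero times, and for each time any profile of the admissible local Sobolev regularity, we construct a solution with smooth initial data that equals each profile at its time, modulo $C^\infty$. The solution is smooth away from the closure of these times. We also show that both components can become unbounded on arbitrary, independently prescribed closed sets, starting from smooth data that are small in $L^\infty$ and in the optimal space $H^{1/2}\times H^{1/2}$. When the coupling constants have the same sign, the latter solutions are global. The main tool is a right inverse of the linear operator for which regularity can be bootstrapped indefinitely.
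\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The model}

We consider the initial value problem (IVP) for the Schr\"odinger--Korteweg--de Vries system
\begin{equation}\label{IVP}
\begin{cases}
i\p_tu+\p_x^2u+|u|^2u=\alpha uv,\qquad x,t\in\R,\\
\p_tv+\p_x^3v+\frac12\p_x(v^2)=\gamma\p_x(|u|^2),\\
u(x,0)=u_0(x),\quad v(x,0)=v_0(x).
\end{cases}
\end{equation}
It couples a complex short wave $u$ to a real long wave $v$, with constants $\alpha,\gamma\in\R$.

Extending work of Corcho and Linares \cite{CL}, Wu \cite{Wu} proved that \eqref{IVP} is locally well-posed in $H^k(\R)\times H^s(\R)$ for $(k,s)$ in
\[
\cA=\{(k,s):\ k\ge0,\ \ -\tfrac34<s<4k,\ \ -1<k-s<2\}.
\]
Normal forms allow one to relax the last condition to $-2<k-s<3$; see Correia, Linares and Silva \cite{CLS} and Ban, Chen and Zhang \cite{BCZ}. If $\alpha\gamma>0$, $(k,s)\in\cA$ and $k,s>1/2$, then all solutions are global \cite{Wu,CLS}.

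Dispersive blow-up is the loss of pointwise regularity that occurs when short waves coming from far away reach one place at one time. Bona and Saut \cite{BS1} showed that, for generalized KdV equations, it can be made to happen at any prescribed discrete set of points; see also \cite{LS,LPS}. Schr\"odinger equations were treated in \cite{BS2,BPSS,HT,Al}, and other models in \cite{LPaS,MP}. Singularities at all positive rational times were constructed in \cite{Sh,BaS}. For \eqref{IVP}, the only result we know is due to Linares and Palacios.

\begin{thmA}[\cite{LP}]
There are smooth data $(u_0,v_0)\in H^{2^-}\times H^{3/2^-}$ and a time $t^*$ in the interval of existence such that $u(\cdot,t^*)\notin C^{1,\frac12^+}(\R)$ and $v(\cdot,t^*)\notin C^1(\R)$.
\end{thmA}

The usual method is to exhibit a singular free solution and to prove that the Duhamel term is smoother; see \cite{CS} for a general treatment of this smoothing. The gain is finite. So the method identifies a singularity only up to a finite order, and it does not show that the solution is smooth elsewhere. In Theorem A, moreover, $u$, $\p_xu$ and $v$ remain bounded.

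\subsection{Main results}

Our first theorem says that every singularity allowed by the Sobolev class occurs, and that the singularities at different times are independent.

Throughout, $z_*$ is a pair of Schwartz functions and $I$ is an open interval containing $0$. We call $I$ \emph{admissible} if it is bounded and the solution with datum $z_*$ exists on $\overline I$. For $z_*=0$, every bounded $I$ is admissible. The second component of a pair is always real-valued, and ``countable'' includes finite.

\begin{thm}\label{T1}
Let $(k,s)\in\cA$, let $I$ be admissible and let $\varepsilon>0$. Let $\cT=\{t_1,t_2,\dots\}\subset I\setminus\{0\}$ be a countable set of distinct times, and let $(f_n,g_n)\in H^k_{\rm loc}(\R)\times H^s_{\rm loc}(\R)$ be arbitrary. Then there are data $u_0,v_0\in C^\infty(\R)$, with $\|(u_0,v_0)-z_*\|_{H^k\times H^s}\le\varepsilon$, whose solution $(u,v)\in C(I;H^k\times H^s)$ satisfies:
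\begin{enumerate}
\item $u(\cdot,t_n)-f_n\in C^\infty(\R)$ and $v(\cdot,t_n)-g_n\in C^\infty(\R)$ for every $n$;
\item $u,v\in C^\infty\big(\R\times(I\setminus\overline\cT)\big)$.
\end{enumerate}
If $\alpha\gamma>0$ and $k,s>1/2$, one may take $I=\R$.
\end{thm}

The condition on the profiles is clearly necessary. To recover Theorem A, take
\[
f_1=\chi(x)\frac{|x|^{3/2}}{\log|x|},\qquad g_1=\chi(x)\,x\log\big|\log|x|\big|,
\]
where $\chi$ is a cutoff near $0$. The data then lie in $H^2\times H^{3/2}$, and $t^*$ is any nonzero time in $I$. At the other end of the range, take $k=0$ and $s<-1/2$. Then, modulo smooth functions, $u$ can focus into any $L^2$ function while $v$ focuses into a Dirac mass.

The second theorem describes the pointwise blow-up in space-time. The case $m=l=0$ is blow-up of the amplitudes themselves.

\begin{thm}\label{T2}
Let $m,l\ge0$ be integers with $m-l\in\{0,1\}$, let $I$ be admissible and let $\varepsilon>0$. Let $E_1,E_2\subset\R\times(I\setminus\{0\})$ be countable sets, and let $\cT$ be the set of the time coordinates of their points. Then there are data $u_0,v_0\in C^\infty(\R)$, within distance $\varepsilon$ of $z_*$ in
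\[
\big(H^{m+1/2}\cap W^{m,\infty}\big)\times\big(H^{l+1/2}\cap W^{l,\infty}\big),
\]
whose solution $(u,v)\in C(I;H^{m+1/2}\times H^{l+1/2})$ satisfies:
\begin{enumerate}
\item $\p_x^mu$ is continuous outside $\overline{E_1}$, and $\p_x^lv$ is continuous outside $\overline{E_2}$;
\item $\operatorname{Re}\p_x^mu(x,t)\to+\infty$ as $(x,t)$ tends to any point of $E_1$, and $\p_x^lv(x,t)\to+\infty$ as $(x,t)$ tends to any point of $E_2$;
\item $u,v\in C^\infty(\R\times(I\setminus\overline\cT))$, and for $t\in\cT$ the functions $u(\cdot,t)$ and $v(\cdot,t)$ are $C^\infty$ at every $x$ with $(x,t)\notin\overline{E_1}$ and $(x,t)\notin\overline{E_2}$, respectively.
\end{enumerate}
If $\alpha\gamma>0$, one may take $I=\R$, for all such $m,l$.
\end{thm}

The limits in (2) refer to representatives with values in $(-\infty,+\infty]$. They are ordinary limits when the sets are locally finite, as in \cite{BS1}. Every closed set has a countable dense subset, so the two blow-up sets are arbitrary closed subsets of $\R\times(I\setminus\{0\})$. By Sobolev's embedding, neither Sobolev exponent of the solution can be increased when the corresponding $E_i$ is nonempty.

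In both theorems, smoothness in the two variables jointly is asserted only off whole lines $t=\mathrm{const}$. This cannot be improved.

\begin{prop}\label{P}
Let $(k,s)\in\cA$. The singular support of any solution $(u,v)$ of \eqref{IVP} in $H^k\times H^s$ on $I$ has the form $\R\times F$, with $F$ closed in $I$.
\end{prop}

Conversely, by Theorem \ref{T1}, if $I$ is admissible then every closed $F\subset I$ with $0\notin F$ occurs for some smooth datum. Propagation along such lines goes back to Boutet de Monvel \cite{BdM} for linear equations. Nonlinear versions on compact manifolds appear in \cite{DGL,LRZ}.

\subsubsection{Comparison with free solutions}
Both theorems follow from linear constructions and the next result. We write $W(t)=(e^{it\p_x^2},e^{-t\p_x^3})$, $H_r=H^{k+r}\times H^{s+r}$ and $H=H_0$.

\begin{thm}\label{T3}
Let $(k,s)\in\cA$ and $\varepsilon>0$, and let $\cT\subset I$ be countable. Let $\cH_1,\cH_2,\dots\subset H$ be sets, each having $0$ in its closure, whose elements have Fourier transform vanishing on $[-1,1]$. Assume one of the following:
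\begin{itemize}
\item[(a)] $I$ is admissible;
\item[(b)] $I=\R$, $\alpha\gamma>0$, and all $\cH_n\subset H_r$ for some $r\ge0$ with $k+r,s+r>1/2$.
\end{itemize}
Then there are $h_n\in\cH_n$ with $\sum\|h_n\|_H\le\varepsilon$, and a solution $z=(u,v)$ on $I$ with $\|z(0)-z_*\|_H\le\varepsilon$, such that $h=\sum h_n$ satisfies:
\begin{itemize}
\item[(i)] $z(t)-W(t)h\in C^\infty(\R)$ for every $t\in\cT$;
\item[(ii)] if $J\subset I\setminus\cT$ is open and $Wh\in C^\infty(\R\times J)$, then $z\in C^\infty(\R\times J)$;
\item[(iii)] if $k>0$ and $s\ge0$, then $z-Wh\in C(I;H_\sigma)$ and $\|z(0)-z_*-h\|_{H_\sigma}\le\varepsilon$, where $\sigma=\sigma(k,s)>0$.
\end{itemize}
\end{thm}

We do not take $z_*+h$ as the datum, because waves generated by the nonlinearity far away could then refocus at other times. Instead we add to the datum high-frequency waves that cancel them. This amounts to replacing Duhamel's operator by another right inverse $\cR$ of the linear operator. The regularity of $\cR G$ in a large rectangle depends only on that of $G$ in the same rectangle, so a small local gain can be iterated indefinitely. No weighted spaces are needed.

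The operator $\cR$ is modelled on the incoming/outgoing decomposition of Enss \cite{En} and on H\"ormander's fundamental solutions with one-sided singularities \cite[\S8.3]{Ho}. Superposing free waves that focus at different points is an idea from \cite{BS1}.

\begin{remark}
Two restrictions remain. We do not treat the additional strips $-2<k-s\le-1$ and $2\le k-s<3$ of \cite{CLS}: Theorem \ref{T1} realizes profiles of those regularities, but with a solution in a larger Sobolev space. Also, the global form of Theorem \ref{T1} relies on global well-posedness, and is limited to $k,s>1/2$.
\end{remark}

\subsection{Notation}

The symbol $\phi$ stands for $-\xi^2$ in the first component and for $\xi^3$ in the second, and $d\in\{2,3\}$ is its degree. Thus $W(t)=e^{it\phi(D)}$. With $L=\p_t-i\phi(D)$, the system reads
\[
Lz=N(z):=\big(i|u|^2u-i\alpha uv,\ \p_x(\gamma|u|^2-\tfrac12v^2)\big).
\]
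The Bourgain norm associated with $\phi$ is $\|\la\xi\ra^s\la\tau-\phi(\xi)\ra^c\widehat w\|_{L^2_{\xi,\tau}}$. It defines $X^{s,c}$ for $\phi=-\xi^2$ and $Y^{s,c}$ for $\phi=\xi^3$. We put $Z_r^c=X^{k+r,c}\times Y^{s+r,c}$.

Fix an even $\varphi\in C_c^\infty(-2,2)$ with $0\le\varphi\le1$ and $\varphi=1$ on $[-1,1]$. For $\lambda\ge1$ let $P^\lambda=1-\varphi(D/\lambda)$. Finally, $[w]_{n,\Gamma}$ is the supremum on $\Gamma$ of all space-time derivatives of $w$ of order at most $n$.

\subsection{Organization of this paper}

Section 2 contains the smoothing estimates, the construction of $\cR$ and the proof of Proposition \ref{P}. The linear constructions are in Section 3. Theorem \ref{T3} is proved in Section 4, and Theorems \ref{T1} and \ref{T2} in Section 5.

\section{Preliminaries}

\subsection{Local theory}

For $1/2<b<1$ and $\psi\in C_c^\infty(\R)$ we have $Z_r^b\subset C(\R;H_r)$ and
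\begin{equation}\label{lin}
\|\psi Wy\|_{Z_r^b}\lesssim\|y\|_{H_r},\qquad
\Big\|\psi(t)\int_0^tW(t-t')G(t')\,dt'\Big\|_{Z_r^b}\lesssim\|G\|_{Z_r^{b-1}}.
\end{equation}
Multiplication by $\psi(t)$ is bounded on every $Z_r^c$. See \cite{GTV} for these facts.

\begin{lem}[\cite{BOP,KPV}, {\cite[Lemmas 3.1--3.4]{Wu}}]\label{multi}
Let $(k,s)\in\cA$. If $a_0<1/2$ is close enough to $1/2$, then for every $b_0>1/2$,
\begin{align*}
\|u_1\overline{u_2}u_3\|_{X^{k,-a_0}}&\lesssim\textstyle\prod_j\|u_j\|_{X^{k,b_0}},&
\|uv\|_{X^{k,-a_0}}&\lesssim\|u\|_{X^{k,b_0}}\|v\|_{Y^{s,b_0}},\\
\|\p_x(u_1\overline{u_2})\|_{Y^{s,-a_0}}&\lesssim\textstyle\prod_j\|u_j\|_{X^{k,b_0}},&
\|\p_x(v_1v_2)\|_{Y^{s,-a_0}}&\lesssim\textstyle\prod_j\|v_j\|_{Y^{s,b_0}}.
\end{align*}
\end{lem}

If $k>0$ and $\sigma_0<\min(2k,1/2)$, Erdo\u gan and Tzirakis \cite[\S3.2]{ET} proved, for such $a_0$ and $b_0$, that
\begin{equation}\label{ET}
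\||u|^2u\|_{X^{k+\sigma_0,-a_0}}\lesssim\|u\|^3_{X^{k,b_0}}.
\end{equation}
We fix $(k,s)\in\cA$ and a small $\sigma_0>0$ with $(k,s\pm\sigma_0)\in\cA$. We choose $a_0\in(0,1/2)$ so that Lemma \ref{multi} holds for these three pairs and, if $k>0$, so that \eqref{ET} holds. We then fix
\[
a\in(a_0,\tfrac12),\qquad b=1-a,\qquad\delta=a-a_0.
\]

For $r\ge0$ we have $\la\sum\xi_j\ra^r\lesssim\sum\la\xi_j\ra^r$. Hence each multilinear term of $N$ is bounded in $Z_r^{-a_0}$ by a sum of products in which one factor is measured in $Z_r^b$ and the others in $Z_0^b$. We call this the \emph{tame estimate}. The map $N$ is also local: if two elements of $Z_0^b$ agree on an open set, so do their images, as one sees by mollifying.

A \emph{solution on $I$} is a solution $z$ of Duhamel's equation such that $\psi z\in Z_0^b$ for all $\psi\in C_c^\infty(I)$. The usual contraction argument \cite{GTV,Wu}, with the tame estimate, gives the following.

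\begin{lem}\label{lwp}
Every $y\in H$ is the datum of a unique maximal solution $z_y$. Suppose that $z_{\bar y}$ exists on a compact interval $K\ni0$, and let $\zeta\in C_c^\infty(K)$. Then there is a ball $B\subset H$ centred at $\bar y$ such that the solutions $z_y$, $y\in B$, exist on $K$ and are bounded in $C(K;H)$. The map $y\mapsto\zeta z_y$ is Lipschitz from $B$ to $Z_0^b$, and $\|\zeta z_y\|_{Z_r^b}\le C_r\|y\|_{H_r}$ for $y\in B\cap H_r$, $r\ge0$.
\end{lem}

\subsection{Smoothing properties}

The next lemma is a form of Kato's local smoothing effect.

\begin{lem}\label{cut}
Let $r\in\R$, $\chi\in C_c^\infty(\R)$, and let $\rho$ be smooth with $\rho'\in C_c^\infty(\R)$. Then
\[
\|\chi(x)G\|_{Z_{r+\delta}^{-a}}\lesssim\|G\|_{Z_r^{-a_0}},\qquad
\|\rho(x)G\|_{Z_r^{-a}}\lesssim\|G\|_{Z_r^{-a}}.
\]
\end{lem}

\begin{proof}
We prove the dual estimates, in each component and for each fixed $\tau$. Put
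\[
p(\xi)=\la\tau-\phi(\xi)\ra,\qquad w(\xi)=\la\xi\ra^{c}p(\xi)^a,
\]
where $c\in\R$ is arbitrary. We need, uniformly in $\tau$,
\begin{equation}\label{dual}
\|\la\xi\ra^{c+\delta}p^{a_0}(\widehat\chi*f)\|_2\lesssim\|wf\|_2,\qquad
\|w(\widehat\rho*f)\|_2\lesssim\|wf\|_2.
\end{equation}

Let $\Sigma$ be the set of real roots of $\phi=\tau$, or $\{0\}$ if there are none. It has at most two points, and factoring gives
\[
|\tau-\phi(\eta)|\ge\tfrac34|\eta|^{d-1}\operatorname{dist}(\eta,\Sigma).
\]
With $e(\eta)=\min(1,\operatorname{dist}(\eta,\Sigma))$, it follows that $\la\eta\ra^{d-1}\lesssim p(\eta)/e(\eta)$. Writing $\zeta=\xi-\eta$, we deduce
\begin{equation}\label{pp}
|p(\xi)-p(\eta)|\le|\phi(\xi)-\phi(\eta)|\lesssim|\zeta|\la\zeta\ra^2\,p(\eta)/e(\eta).
\end{equation}
Since $a_0+\delta=a$, these bounds give
\[
\la\xi\ra^{c+\delta}p(\xi)^{a_0}\lesssim\la\zeta\ra^Cw(\eta)e(\eta)^{-a}.
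\]
As $2a<1$, the function $e^{-a}$ is bounded in $L^2+L^\infty$, so $e^{-a}wf\in L^1+L^2$. Young's inequality now gives the first estimate in \eqref{dual}.

For the second, convolution with $\widehat\rho$ is bounded on $L^2$, so it suffices to bound its commutator with $w$. The kernel of the commutator is $(i\zeta)^{-1}\widehat{\rho'}(\zeta)(w(\xi)-w(\eta))$. By \eqref{pp} and $|A^a-B^a|\le|A-B|^a$,
\[
|w(\xi)-w(\eta)|\lesssim|\zeta|^a\la\zeta\ra^Cw(\eta)e(\eta)^{-a}.
\]
Thus the commutator is dominated by the convolution of $|\zeta|^{a-1}\la\zeta\ra^{-2}$ with
\[
\Big(1+\sum_{\eta_0\in\Sigma}|\eta-\eta_0|^{-a}\Big)|wf|.
\]
The term $1$ is handled by Young's inequality. For the other terms, translate $\eta_0$ to $0$. The kernel $|\xi-\eta|^{a-1}|\eta|^{-a}$ is bounded on $L^2$ by Schur's test with the function $|\eta|^{-1/2}$, because $0<a<1/2$.
\end{proof}

The following global gain is needed only for Theorem \ref{T3}(iii).

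\begin{lem}\label{smooth}
Let $k>0$ and $s\ge0$. There is $\sigma>0$ with the following property. In Lemma \ref{lwp}, let $y=(u_0,v_0)$ range over a subset of $B$ on which $\|\widehat{v_0}\|_{L^\infty(-1,1)}$ is bounded. Then $N(\zeta z_y)$ is bounded in $Z_{2\sigma}^{-a}$.
\end{lem}

\begin{proof}
The function $\gamma|u|^2-v^2/2$ is bounded in $L^1_x$ for $t\in K$. By the equation, $\widehat v(\xi,t)$ and $\p_t\widehat v(\xi,t)$ are therefore bounded for $|\xi|\le1$, $t\in K$. Hence
\begin{equation}\label{low}
\|\mathbf 1_{|D|\le\mu}\,\zeta v\|_{Y^{s,b}}\lesssim\mu^{1/2},\qquad0<\mu\le1.
\end{equation}
From now on we write $(u,v)$ for $\zeta z_y$.

The cubic term gains $\sigma_0$ derivatives by \eqref{ET}. So does $\p_x|u|^2$, by Lemma \ref{multi} for $(k,s+\sigma_0)$. For $uv$ and $\p_x(v^2)$, restrict the output frequency to $|\xi|\sim M$, with $M$ large and dyadic. It suffices to bound the $Z_0^{-a}$ norm by a negative power of $M$. The norms depend only on the moduli of the Fourier transforms, so we may split the convolution into regions.

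If a factor $v$ has frequency at most $M^{-1/2}$, then \eqref{low} gains $M^{-1/4}$.

If, in $uv$, the frequency $\xi_2$ of $v$ satisfies $|\xi_2|\ge cM^{1/2}$, with $c$ a small constant, then Lemma \ref{multi} for $(k,s-\sigma_0)$ gains $M^{-\sigma_0/2}$.

In the remaining region, the resonance functions $\xi_2(2\xi-\xi_2+\xi_2^2)$ of $uv$ and $3\xi\xi_1\xi_2$ of $v^2$ have modulus $\gtrsim M^{1/2}$. So one of the three modulations is $\gtrsim M^{1/2}$. Lemma \ref{multi} with a fixed $b_0\in(1/2,b)$ then gains $M^{-\min(a-a_0,\,b-b_0)/2}$.
\end{proof}

\subsection{A right inverse that preserves local regularity}

Let $\rho$ be real and smooth, with $\rho(x)=0$ for $x\le-1$ and $\rho(x)=1$ for $x\ge1$. In the first component, let $q(\xi)$ be smooth, equal to $1$ for $\xi\le-1$ and to $0$ for $\xi\ge1$. In the second component, let $q=1$. The group velocity is $-\phi'(\xi)$, so $q$ selects the waves that move to the left. The operator
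\[
Q=q(D)\rho+(1-q(D))(1-\rho)
\]
selects the waves that move towards the origin. For $G$ with compact support in time, define
\begin{equation}\label{defR}
\cR G(t)=\int_{-\infty}^tW(t-t')G(t')\,dt'-W(t)\int_\R W(-t')QG(t')\,dt'.
\end{equation}
This preserves the reality of the second component, and
\begin{equation}\label{RD}
\cR G(t)=W(t)\big[\cR G(0)\big]+\int_0^tW(t-t')G(t')\,dt'.
\end{equation}
By \eqref{lin} and Lemma \ref{cut}, for $\psi_1,\psi_2\in C_c^\infty(\R)$ and all $r$,
\begin{equation}\label{Rb}
\|\psi_1(t)\cR(\psi_2(t)G)\|_{Z_r^b}\lesssim\|G\|_{Z_r^{-a}}.
\end{equation}

\begin{lem}\label{pseudo}
Let $U=(-R,R)\times J$, where $R>1$ and $J$ is an open interval. If $G\in Z_0^{-a}$ is supported in $|t|\le T$ and vanishes on $U$, then $\cR G\in C^\infty(U)$. Moreover, $[\cR G]_{n,\Gamma}\le C\|G\|_{Z_0^{-a}}$ for compact $\Gamma\subset U$, with $C$ independent of $G$.
\end{lem}

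\begin{proof}
We have $\cR G=\cE_+*(\rho G)+\cE_-*((1-\rho)G)$, where
\[
\cE_\pm(x,t)=\frac1{2\pi}\int e^{ix\xi+it\phi(\xi)}\big(\mathbf 1_{t>0}-q_\pm(\xi)\big)\,d\xi,\qquad q_+=q,\quad q_-=1-q.
\]
We claim that $\cE_+$ is smooth off the half-line $\ell=\{t=0,\ x\ge0\}$, and that all its derivatives decay rapidly as $x\to-\infty$, locally uniformly in $t$.

Consider $t\ge0$ and $t\le0$ separately. Bounded frequencies contribute a function that is Schwartz in $x$ and smooth in $t$. For $|\xi|\ge1$ in the support of the amplitude, we have $t\phi'(\xi)\le0$. So if $x\le-c<0$, the derivative of the phase has modulus $|x|+|t\phi'(\xi)|$, and each integration by parts gains $(|x||\xi|)^{-1}$. This gives rapid decay, and smoothness in $x<0$ up to $t=0$ from either side. The two one-sided limits of $\p_t^j\cE_+$ differ by $(i\phi(D))^j\delta_0$, which vanishes for $x<0$. Finally, if $(x,t)$ lies in a compact subset of $\{t\ne0\}$, the derivative of the phase is $\gtrsim|\xi|^{d-1}$ for large $\xi$. This proves the claim.

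Now let $(x,t)\in\Gamma$ and $(x',t')\in\supp(\rho G)$. Then $x'\ge-1$, and either $x'\ge R$ or $t'\notin J$. Hence $(x-x',t-t')$ stays at a positive distance from $\ell$, the difference $x-x'$ is bounded above, and $t-t'$ is bounded. By the claim, $\cE_+*(\rho G)(x,t)$ is the pairing of $\rho G$ with a Schwartz function that depends smoothly on $(x,t)$. The term with $\cE_-$ is symmetric.
\end{proof}

\begin{lem}\label{boot}
Let $z$ be a solution on $I$, and let $\psi\in C_c^\infty(I)$ equal $1$ on an open interval $J$. If $z-\cR(\psi N(z))\in C^\infty(\R\times J)$, then $z\in C^\infty(\R\times J)$.
\end{lem}

\begin{proof}
Let $(S_r)$ be the statement that, on every rectangle $(-R,R)\times J'$ with $J'\Subset J$, the function $z$ agrees with an element of $Z_r^b$. Then $(S_0)$ holds.

Assume $(S_r)$, and let $U$ be such a rectangle. Choose $\chi=\chi_1(x)\chi_2(t)\in C_c^\infty(\R\times J)$ equal to $1$ on a rectangle $U'\Supset U$ as in Lemma \ref{pseudo}. Choose $\tilde z\in Z_r^b$ equal to $z$ near $\supp\chi$. By locality, the tame estimate and Lemma \ref{cut},
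\[
\chi N(z)=\chi N(\tilde z)\in Z_{r+\delta}^{-a}.
\]
By \eqref{Rb}, $\cR(\chi N(z))$ agrees on $U$ with an element of $Z_{r+\delta}^b$. By Lemma \ref{pseudo}, $\cR((\psi-\chi)N(z))$ is smooth on $U'$. This proves $(S_{r+\delta})$.

Hence all $x$-derivatives of $z$ are continuous on $\R\times J$. The equation gives the time derivatives.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P}]
Suppose that $z$ is smooth near a point, which by translation in $x$ we take to be $(0,t_0)$. Choose $\rho$ with $\rho'$ supported near $0$, and $\psi$ supported near $t_0$ and equal to $1$ on an open interval $J\ni t_0$. If the supports are small enough, $w=\psi z$ satisfies $[\rho,L]w\in C_c^\infty(\R^2)$.

Since $w$ has compact support in time, $\int W(-t')LQw\,dt'=0$. So \eqref{defR} gives
\[
w-\cR Lw=W(t)\int W(-t')(2q(D)-1)[\rho,L]w\,dt',
\]
which is smooth. Now $Lw=\psi N(z)+\psi'z$, and $\cR(\psi'z)$ is smooth on $\R\times J$ by Lemma \ref{pseudo}. Lemma \ref{boot} shows that $z$ is smooth on $\R\times J$.
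\end{proof}

\section{Construction of the initial data}

We begin with two elementary tools. First, for $j\ge0$ and $R>0$,
\begin{equation}\label{high}
\|P^\lambda f\|_{C^j([-R,R])}\le C_{j,R}\,\lambda^{-1}\big(\|f\|_{C^{j+1}([-R-1,R+1])}+\|f\|_{H^{-1}}\big).
\end{equation}
To see this, split $f$ by a cutoff equal to $1$ near $[-R,R]$, and use the rapid decay of the kernel of $\varphi(D/\lambda)$ for the distant part. For free solutions, \eqref{high} also controls time derivatives.

Second, given a countable set $\cT=\{t_1,t_2,\dots\}$ and $\tau\in\R$, put
\[
\Gamma_n(\tau)=\big\{(x,t)\in[-n,n]^2:\ |t-\tau|\ge1/n\ \text{ or }\ t\in\{t_1,\dots,t_n\}\setminus\{\tau\}\big\}.
\]
This set is compact and does not meet the line $t=\tau$.

\begin{lem}\label{sum}
Let $\tau_n\in\cT$, and let $w_n$ be smooth for $t\ne\tau_n$, with $[w_n]_{n,\Gamma_n(\tau_n)}\le2^{-n}$. Then $\sum w_n$ converges in $C^\infty(\R\times(\R\setminus\overline\cT))$. For each $t\in\cT$, the series $\sum_{\tau_n\ne t}w_n(\cdot,t)$ converges in $C^\infty(\R)$.
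\end{lem}

\begin{proof}
A compact subset of $\R\times(\R\setminus\overline\cT)$ lies in $\Gamma_n(\tau_n)$ for all large $n$. For $t\in\cT$, the segment $[-R,R]\times\{t\}$ lies in $\Gamma_n(\tau_n)$ for all large $n$ with $\tau_n\ne t$.
\end{proof}

\subsection{Linear case: prescribed profiles}

Define $\Pi$, in each component, by
\[
\widehat{\Pi f}(\xi)=\int e^{-ix'\xi}\,\varphi\big(x'\la\xi\ra^{-1/2}\big)f(x')\,dx'.
\]

\begin{lem}\label{Pi}
The operator $\Pi$ is bounded on every $H_r$ and preserves real functions. For $f\in H$, the function $f-\Pi f$ is smooth, and $W(t)\Pi f$ is smooth for $t\ne0$. For compact $\Gamma\subset\{t\ne0\}$ and every $n$,
\[
[P^\lambda W\Pi f]_{n,\Gamma}\le C_{n,\Gamma}\,\lambda^{-1}\|f\|_H.
\]
\end{lem}

\begin{proof}
$\Pi$ is the adjoint of a pseudodifferential operator whose symbol lies in $S^0_{1,0}$ and is real and even in $\xi$. This gives the first sentence.

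Bounded frequencies contribute functions in $H^\infty$. So let $|x|\le R$ and $1/R\le|t|\le R$, and consider only frequencies that are large in terms of $R$. The kernels of $1-\Pi$ and $W(t)\Pi$ are oscillatory integrals with phases $(x-x')\xi$ and $(x-x')\xi+t\phi(\xi)$.

On the support of the first amplitude, $|x'|\ge\la\xi\ra^{1/2}$, so $|x-x'|\gtrsim|x'|+|\xi|^{1/2}$. On the support of the second, $|x'|\le2\la\xi\ra^{1/2}$, so $|x-x'+t\phi'(\xi)|\gtrsim|\xi|^{d-1}\gtrsim|x'|+|\xi|$. Integrating by parts, we find that both kernels are Schwartz in $x'$ and smooth in the other variables. The last assertion follows from \eqref{high}.
\end{proof}

\subsection{Linear case: prescribed blow-up points}

We need free waves of small critical norm that have height one at a given point and are almost nonnegative everywhere.

\begin{lem}\label{block}
Let $\phi$ be either symbol, and let $j\ge0$ be an integer. For $\Lambda\ge2$ there is a real Schwartz function $\omega_\Lambda$, with $\widehat{\omega_\Lambda}=0$ on $[-1,1]$, such that $w_\Lambda=e^{it\phi(D)}\omega_\Lambda$ satisfies:
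\begin{enumerate}
\item $\|\omega_\Lambda\|^2_{H^{j+1/2}}\le C/\log\Lambda$;
\item $\|\p_x^jw_\Lambda-\theta_\Lambda\|_{L^\infty(\R^2)}\le C/\log\Lambda$, where $\theta_\Lambda\ge0$ is continuous, is supported in $|x|+|t|\le1/\Lambda$, and has $\theta_\Lambda(0,0)=1$;
\item as $\Lambda\to\infty$, $w_\Lambda\to0$ in $C^\infty(\{t\ne0\})$ and $\omega_\Lambda\to0$ in $C^\infty(\R\setminus\{0\})$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a real function $\kappa$ with $\widehat\kappa\in C_c^\infty(\{1<|\xi|<2\})$ and $\kappa^{(j)}(0)=1$. Set
\[
\omega_\Lambda(x)=\frac1{\log\Lambda}\int_\Lambda^{\Lambda^2}\mu^{-j}\kappa(\mu x)\,\frac{d\mu}\mu.
\]
Then $\widehat{\omega_\Lambda}$ is supported in $\Lambda\le|\xi|\le2\Lambda^2$ and is $O(|\xi|^{-j-1}/\log\Lambda)$. This gives (1).

With $\Phi=\p_x^je^{it\phi(D)}\kappa$, we have
\[
\p_x^jw_\Lambda(x,t)=\frac1{\log\Lambda}\int_\Lambda^{\Lambda^2}\Phi(\mu x,\mu^dt)\,\frac{d\mu}\mu.
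\]
Clearly $|\Phi-1|\lesssim|x|+|t|$. Since $\phi''\ne0$ on $\supp\widehat\kappa$, stationary phase gives $|\Phi|\lesssim(|x|+|t|)^{-1/2}$. Hence, with $\nu=|x|+|t|^{1/d}$,
\[
|\Phi(\mu x,\mu^dt)-\mathbf 1_{\mu\nu<1}|\lesssim\min\big(\mu\nu,(\mu\nu)^{-1/2}\big).
\]
The right side has a bounded integral with respect to $d\mu/\mu$. So (2) holds with
\[
\theta_\Lambda=\frac1{\log\Lambda}\int_\Lambda^{\Lambda^2}\mathbf 1_{\mu\nu<1}\,\frac{d\mu}\mu.
\]

Finally, $e^{it\phi(D)}\kappa$ and its derivatives decay rapidly on the line $t=0$ and in a cone $|x|\le c|t|$, where the phase is nonstationary. This gives (3).
\end{proof}

\section{Proof of Theorem \ref{T3}}

The corrections to the datum will be maps of the following type.

\begin{lem}\label{contr}
Let $\bar y,K,\zeta$ be as in Lemma \ref{lwp}. Let $\mathcal B$ be a linear operator that is bounded from $Z_r^{-a}$ to $H_r$ for all $r\ge0$, and set $T(y)=\mathcal BN(\zeta z_y)$. Given $\eta>0$ and $r\ge0$, there are a ball $B$ centred at $\bar y$ and a constant $C$ such that, for all large $\lambda$,
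\begin{align}
\|P^\lambda T(y)-P^\lambda T(y')\|_H&\le\eta\|y-y'\|_H,&&y,y'\in B,\label{lip}\\
\|P^\lambda T(y)\|_{H_r}&\le\eta\|y\|_{H_r}+C,&&y\in B\cap H_r.\label{tame}
\end{align}
\end{lem}

\begin{proof}
Let $0<\epsilon<1$. Choose $z^\sharp\in C_c^\infty(\R^2)$ within $\epsilon/2$ of $\zeta z_{\bar y}$ in $Z_0^b$. By Lemma \ref{lwp}, $w=\zeta z_y-z^\sharp$ satisfies $\|w\|_{Z_0^b}\le\epsilon$ for $y$ in a small ball $B$. Expand
\[
N(\zeta z_y)=N(z^\sharp)+N'(z^\sharp)w+N_2(w),
\]
where $N_2$ collects the terms that are at least quadratic in $w$. By the tame estimate,
\[
\|N_2(w)-N_2(w')\|_{Z_0^{-a}}\le C_0\epsilon\|w-w'\|_{Z_0^b},\qquad
\|N_2(w)\|_{Z_r^{-a}}\le C_0\epsilon\|w\|_{Z_r^b}+C(z^\sharp),
\]
with $C_0$ independent of $\epsilon$ and $z^\sharp$.

The real-linear term $N'(z^\sharp)w$ is supported in the compact set $\supp z^\sharp$. Lemma \ref{cut} therefore gives, for $r'\in\{0,r\}$,
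\[
\|P^\lambda\mathcal BN'(z^\sharp)w\|_{H_{r'}}\lesssim\lambda^{-\delta}\|N'(z^\sharp)w\|_{Z_{r'+\delta}^{-a}}\le C(z^\sharp)\lambda^{-\delta}\|w\|_{Z_{r'}^b}.
\]
Choose first $\epsilon$ small and then $\lambda$ large, and apply Lemma \ref{lwp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
\emph{Step 1: the corrections.} Write $\cT=\{t_1,t_2,\dots\}$ without repetitions. Let $\{\psi_n\}_{n\ge1}\subset C_c^\infty(I)$ be a locally finite partition of unity on $I$, and let $\tilde\psi_n\in C_c^\infty(I)$ equal $1$ near $t_n$. Define
\[
A_nG=\cR(\psi_nG)(0),\qquad C_nG=-W(-t_n)\,\Pi\big[\cR(\tilde\psi_nG)(t_n)\big].
\]
If $\cT$ has fewer than $n$ elements, we set $\tilde\psi_n=0$ and $C_n=0$. By \eqref{Rb} and Lemma \ref{Pi}, both operators are bounded from $Z_r^{-a}$ to $H_r$ for every $r$.

Choose compact intervals $K_n\subset I$ containing $0$, and $\zeta_n\in C_c^\infty(K_n)$ equal to $1$ near $\supp\psi_n\cup\supp\tilde\psi_n$. Then $\bigcup K_n=I$. Whenever $z_y$ exists on $K_n$, put
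\[
T_n(y)=(A_n+C_n)N(\zeta_nz_y)=(A_n+C_n)N(z_y).
\]
We will solve
\begin{equation}\label{fix}
y=z_*+\sum_{n\ge1}\big(h_n+P^{\lambda_n}T_n(y)\big).
\end{equation}

By local finiteness, there are compact intervals $J_n\subset I\setminus\supp\psi_n$, each either empty or containing $0$, such that every compact subset of $I$ lies in $J_n$ for all large $n$. By \eqref{RD}, $WA_nG=\cR(\psi_nG)$ near $\R\times J_n$. Lemma \ref{pseudo}, \eqref{high} and Lemma \ref{Pi} now show that, as $\lambda\to\infty$,
\begin{equation}\label{tails}
[P^\lambda WA_nG]_{n,[-n,n]\times J_n}+[P^\lambda WC_nG]_{n,\Gamma_n(t_n)}\to0,
\end{equation}
uniformly for $G$ in bounded subsets of $Z_0^{-a}$.

\medskip
\emph{Step 2: the fixed point.} We work in the closed affine space
\[
\mathcal M=\{y\in H:\ \widehat y=\widehat{z_*}\text{ on }[-1,1]\}.
\]
All balls are closed balls of $\mathcal M$. In case (a) we set $r=0$. Let $y_0=z_*$, and let $B_0$ be a ball centred at $y_0$ of radius at most $\varepsilon$. In case (a), take it so small that all its solutions exist on $\overline I$.

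We construct inductively $B_n$, $h_n$, $\lambda_n$, and a fixed point $y_n\in H_r$, interior to $B_n$, of the map
\[
\Psi_n(y)=z_*+\sum_{j\le n}\big(h_j+P^{\lambda_j}T_j(y)\big).
\]
Suppose this has been done up to $n-1$. The solution with datum $y_{n-1}$ exists on $K_n$. In case (a) this holds because $y_{n-1}\in B_0$. In case (b) it follows from global well-posedness in $H_r$.

Choose a ball $B_n\subset B_{n-1}$ centred at $y_{n-1}$, of radius $\varrho_n\le2^{-n}\varepsilon$, on which Lemmas \ref{lwp} and \ref{contr} apply to $T_n$ with $\eta=2^{-n-1}$. Choose $h_n\in\cH_n$ with $\|h_n\|_H\le\varrho_n/8$. Then choose $\lambda_n$ so large that:
\begin{itemize}
\item \eqref{lip} and \eqref{tame} hold for $P^{\lambda_n}T_n$, and $\|P^{\lambda_n}T_n(y_{n-1})\|_H\le\varrho_n/8$;
\item the quantity in \eqref{tails} is at most $2^{-n}$ for $G=N(\zeta_nz_y)$ and all $y\in B_n$;
\item if $k>0$ and $s\ge0$, then $\|P^{\lambda_n}T_n(y)\|_{H_\sigma}\le2^{-n}\varepsilon$ for all $y\in B_n$.
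\end{itemize}
The last requirement can be met because $T_n(B_n)$ is bounded in $H_{2\sigma}$, by Lemma \ref{smooth}.

The map $\Psi_n$ takes values in $\mathcal M$, is $\frac12$-Lipschitz on $B_n$, and moves the centre by at most $\varrho_n/4$. So it maps $B_n$ into itself and has a fixed point $y_n$ with $\|y_n-y_{n-1}\|_H\le\varrho_n/2$. By \eqref{tame},
\[
\|\Psi_n(y)\|_{H_r}\le\tfrac12\|y\|_{H_r}+C_n'\qquad\text{on }B_n\cap H_r.
\]
The iterates of $y_{n-1}$ are therefore bounded in $H_r$, and $y_n\in H_r$. This completes the induction.

The balls $B_n$ shrink to a point $y$. Since $\|y-\Psi_n(y)\|_H\le\frac32\|y-y_n\|_H\to0$, this point solves \eqref{fix}. As $y$ belongs to every $B_n$, the solution $z=z_y$ exists on $\bigcup K_n=I$. Also $\|y-z_*\|_H\le\varepsilon$ and $\sum\|h_n\|_H\le\varepsilon$.

\medskip
\emph{Step 3: the singularities of $z$.} Put $F=N(z)$ and $w_n=P^{\lambda_n}WC_nF$. By Lemma \ref{Pi} and the choice of $\lambda_n$, the $w_n$ satisfy the hypotheses of Lemma \ref{sum} with $\tau_n=t_n$.

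Let $I'\Subset I$ be an open interval containing $0$. Choose $M$ with $I'\subset J_n$ for all $n>M$. Then $\psi=\sum_{n\le M}\psi_n$ equals $1$ on $I'$. Duhamel's formula, \eqref{RD} and \eqref{fix} give, for $t\in I'$,
\begin{multline}\label{rep}
z-Wh-\cR(\psi F)-\sum_nw_n\\
=Wz_*-\sum_{n\le M}W(1-P^{\lambda_n})A_nF+\sum_{n>M}P^{\lambda_n}WA_nF.
\end{multline}
The right side is smooth on $\R\times I'$. Indeed, the first two terms are free solutions with data in $H^\infty$, and the series converges in $C^\infty(\R\times I')$ by the choice of $\lambda_n$.

To prove (ii), we may assume that $J$ is an interval contained in $I'$. It does not meet $\overline\cT$, so $\sum w_n$ is smooth on $\R\times J$. By \eqref{rep} and the hypothesis on $Wh$, so is $z-\cR(\psi F)$. Lemma \ref{boot} gives (ii).

To prove (i), let $t_j\in I'$ and $g=\cR(\tilde\psi_jF)(t_j)$. Since $\psi-\tilde\psi_j$ vanishes near $t_j$, Lemma \ref{pseudo} shows that $\cR(\psi F)(t_j)-g$ is smooth. By Lemma \ref{sum}, $\sum_{n\ne j}w_n(t_j)$ is smooth. Hence, modulo $C^\infty(\R)$,
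\[
z(t_j)-W(t_j)h\equiv g+w_j(t_j)=g-P^{\lambda_j}\Pi g\equiv0,
\]
by Lemma \ref{Pi}.

Finally, if $k>0$ and $s\ge0$, the choice of $\lambda_n$ gives $\|y-z_*-h\|_{H_\sigma}\le\varepsilon$. The Duhamel term belongs to $C(I;H_{2\sigma})$, by Lemma \ref{smooth} and \eqref{lin}. This proves (iii).
\end{proof}

\section{Proof of the main theorems}

In both proofs, if $0\in\overline\cT$ we add the time $0$ to $\cT$. This does not change $\overline\cT$. In Theorem \ref{T1} we assign the zero profile to this time.

\begin{proof}[Proof of Theorem \ref{T1}]
We may assume that $F_n=(f_n,g_n)\in H$. Indeed, split $F_n$ by a locally finite partition of unity on $\R$. From the $j$th piece subtract a mollification of it, so that the remainder has norm at most $2^{-j}$ in $H$. This changes $F_n$ by a locally finite sum of smooth functions.

By Lemma \ref{Pi} there are $\Lambda_n\ge1$ such that every element $h_n$ of
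\[
\cH_n=\{W(-t_n)P^\lambda\Pi F_n:\ \lambda\ge\Lambda_n\}
\]
satisfies $[Wh_n]_{n,\Gamma_n(t_n)}\le2^{-n}$. If $\cT$ is finite, the remaining $\cH_n$ are $\{0\}$. Each $\cH_n$ has $0$ in its closure. So Theorem \ref{T3} applies, in case (a) or in case (b) with $r=0$. It provides $h=\sum h_n$ and a solution $z$.

By Lemma \ref{sum}, $Wh$ is smooth for $t\notin\overline\cT$, and (2) follows from Theorem \ref{T3}(ii). By Theorem \ref{T3}(i) and Lemmas \ref{sum} and \ref{Pi}, modulo $C^\infty(\R)$,
\[
z(t_n)\equiv W(t_n)h\equiv W(t_n)h_n\equiv F_n.
\]
This is (1). The datum is smooth by (1) if $0\in\cT$, and by (2) otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Take $(k,s)=(m+\frac12,l+\frac12)\in\cA$. We may assume that $E_1\cup E_2\ne\emptyset$ and $\varepsilon\le1$. List the pairs $(i,p)$ with $i\in\{1,2\}$ and $p\in E_i$ in a sequence $(i_n,p_n)$, so that each pair occurs infinitely often. Write $p_n=(x_n,\tau_n)$.

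For $\Lambda\ge2$, let $h_{n,\Lambda}$ be the datum whose free evolution has $w_\Lambda(\cdot-p_n)$ as its component $i_n$ and $0$ as its other component. Here $w_\Lambda$ is given by Lemma \ref{block}, with $j=m$ if $i_n=1$ and $j=l$ if $i_n=2$. That lemma provides $\Lambda_n\ge\max(n,2/|\tau_n|,2)$ such that, for all $\Lambda\ge\Lambda_n$:
\begin{itemize}
\item the error in Lemma \ref{block}(2) is at most $2^{-n}\varepsilon$;
\item $[Wh_{n,\Lambda}]_{n,\Gamma_n(\tau_n)}\le2^{-n}$;
\item the $x$-derivatives of $W(\tau_n)h_{n,\Lambda}$ of order at most $n$ are bounded by $2^{-n}$ on $\{|x|\le n,\ |x-x_n|\ge1/n\}$.
\end{itemize}
The sets $\cH_n=\{h_{n,\Lambda}:\Lambda\ge\Lambda_n\}$ consist of Schwartz functions, and have $0$ in their closure by Lemma \ref{block}(1). So Theorem \ref{T3} applies, in case (a) or in case (b) with $r=1$. It provides $h=\sum h_n$ and a solution $z=(u,v)$.

By Lemma \ref{sum}, $Wh$ is smooth for $t\notin\overline\cT$. For $t\in\cT$, the terms with $\tau_n\ne t$ have a smooth sum. In component $i$, the terms with $\tau_n=t$ have a sum that is smooth at every $x$ with $(x,t)\notin\overline{E_i}$, by the third condition above. Theorem \ref{T3}(i) and (ii) now give (3). Since no $\tau_n$ is zero, they also show that the datum is smooth.

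Let $\theta_n$ be the function of Lemma \ref{block}(2) that corresponds to $h_n$, translated to $p_n$. Each $\theta_n$ vanishes at $t=0$. So the $m$th derivative of the first component of $h$, and the $l$th derivative of the second, are bounded by $\varepsilon$. Lower derivatives are controlled by $\|h\|_H\le\varepsilon$. Since $H_\sigma\subset C_b^m\times C_b^l$, Theorem \ref{T3}(iii) shows that the datum is within $C\varepsilon$ of $z_*$ in the stated space. It suffices to start from $\varepsilon/C$.

Finally, the errors in Lemma \ref{block}(2) are continuous and uniformly summable. Together with Theorem \ref{T3}(iii), this gives, for each $t\in I$ and almost every $x$,
\[
\p_x^mu=\sum_{i_n=1}\theta_n+c_1,\qquad\p_x^lv=\sum_{i_n=2}\theta_n+c_2,
\]
where $c_1$ and $c_2$ are continuous on $\R\times I$. The function $\theta_n$ is supported within distance $1/n$ of $p_n$. So the $i$th series is locally finite outside $\overline{E_i}$, which proves (1). Its terms are nonnegative and continuous, and at each point of $E_i$ infinitely many of them equal $1$. Its sum is therefore lower semicontinuous and equals $+\infty$ on $E_i$, which proves (2).
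\end{proof}

\end{document}
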